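\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{{\mathcal E}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Strichartz estimates for rough magnetic potentials]
{A short proof of Strichartz estimates for rough magnetic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a self-contained proof of Goldberg's Strichartz and Kato smoothing
estimates for $H=(i\nabla+A)^2+V$ in $\R^n$, $n\ge3$.  The solution is split
into dyadic energy bands.  In each band a single multiplier inequality gives
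local smoothing, and the spatial frequencies that do not match the energy are
removed by Plancherel's theorem.  No fractional time derivatives or kernel
bounds are needed, and neither a limiting absorption principle nor the absence
of embedded eigenvalues is quoted.  The argument applies to every measurable
$A$ with $|A(x)|\les(1+|x|)^{-\sigma}$, $\sigma>1$.
\end{abstract}

\maketitle

\section{Background}

Let $A$ be a real vector field and $V$ a real function on $\R^n$, $n\ge3$,
both bounded and measurable.  We study the evolution $e^{-itH}$ generated by
\begin{equation*}
H=(i\nabla+A)^2+V=-\Delta+L,\qquad
L=i(A\cdot\nabla+\nabla\cdot A)+W,
\end{equation*}
where $W=|A|^2+V$.  As $A$ has no derivatives, $L$ is understood as the map
from $H^1$ to $H^{-1}$ given by
\begin{equation}\label{eq:form}
\la Lu,\phi\ra=\int_{\R^n}\big(iA\cdot\nabla u\,\bar\phi
 -iu\,A\cdot\nabla\bar\phi+Wu\bar\phi\big)\,dx,
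\end{equation}
and $H$ is the self-adjoint operator with form domain $H^1$.

The model is the family of free Strichartz inequalities (see~\cite{KeT98})
\begin{equation}\label{eq:free}
\|e^{it\Delta}u_0\|_{L^p_tL^q_x}\les\|u_0\|_2,\qquad
\tfrac2p+\tfrac nq=\tfrac n2,\quad 2\le p\le\infty.
\end{equation}
Bound states do not disperse, so an analogue for $H$ has to include the
projection $P_{ac}(H)$ onto the absolutely continuous subspace.  For large $A$
such estimates were proved by Erdo\u{g}an, Goldberg and Schlag~\cite{EGS09},
and with the endpoint $p=2$ by D'Ancona~\cite{DA20}.  Both papers require half
a derivative on $A$.  Goldberg~\cite{G08} obtained the range $p>2$ for
continuous $A$ with
\begin{equation*}
\|A\|_X:=\Big(\sum_{j\ge0}2^{3j}\|A\|_{L^\infty(D_j)}^2\Big)^{1/2}<\infty,
\end{equation*}
where $D_0$ is the unit ball and $D_j=\{|x|\sim2^j\}$.  We reprove his theorem
in the following form.  Throughout the paper $1<\sigma<2$ is fixed and
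\begin{equation*}
r=|x|,\qquad a=(1+r)^{-\sigma}.
\end{equation*}

\begin{theorem}\label{thm:main}
Let $n\ge3$, and let $A$ and $V$ be real, bounded and measurable.  Assume that
\begin{align}
&|A|\les a,\ \text{ and }\ r^2V\to0\ \text{ as }r\to\infty;
 \tag{H1}\label{eq:decay}\\
&\text{if }\nabla u\in L^2,\ u/r\in L^2\text{ and }-\Delta u+Lu=0,
 \text{ then }u=0. \tag{H2}\label{eq:zero}
\end{align}
Then for all $u_0\in L^2$,
\begin{gather}
\|e^{-itH}P_{ac}(H)u_0\|_{L^p_tL^q_x}\les\|u_0\|_2,\qquad
\tfrac2p+\tfrac nq=\tfrac n2,\quad 2<p\le\infty,\label{eq:Strichartz}\\
\big\|a^{1/2}|\nabla|^{1/2}e^{-itH}P_{ac}(H)u_0\big\|_{L^2_tL^2_x}
\les\|u_0\|_2.\label{eq:Kato}
\end{gather}
\end{theorem}

The case $\sigma=\frac32$ contains Theorem~1 of~\cite{G08}.  Indeed, the
condition on $V$ is the same, and $|A|\les\|A\|_X\,a$.  The smoothing bound
of~\cite{G08} has a weight $g$ in place of $a^{1/2}$ and a factor
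$\|g^2\|_X^{1/2}$ on the right; it follows from~\eqref{eq:Kato} because
$|g|\les\|g^2\|_X^{1/2}a^{1/2}$.  Finally, \cite{G08} assumes that zero is
neither an eigenvalue nor a resonance.  This means that $u=-(-\Delta)^{-1}Lu$
has no nonzero solution in a certain space that contains $\dot H^1$.  A
function as in~\eqref{eq:zero} lies in $\dot H^1$, and it solves this equation
because $Lu\in\dot H^{-1}$ by Hardy's inequality.  So~\eqref{eq:zero} holds.

The proof in~\cite{G08} takes its resolvent bounds from~\cite{EGS09} at high
energy, and from~\cite{IS06} and~\cite{KoT06} at intermediate energy.  It
factors $L$ with the help of fractional time derivatives.  These do not commute
with the time cutoff in Duhamel's formula, and the kernels of the commutators
are estimated by contour integration.

Two observations let us dispense with all of these steps.  First, a solution
with energy in $[k^2,4k^2)$ has its time frequency in the same interval.  On
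such a solution a time derivative amounts to the number $k^2$, which can be
built into a norm.  Spatial frequencies of size $k$ are then handled by the
usual Duhamel argument, and at all other frequencies the equation is elliptic.
Second, the smoothing bound in one band needs only an inequality for
$L^2$ quasimodes at real energy.  This inequality comes from an integration by
parts, with no radiation condition and no boundary values of the resolvent.

Many of the ingredients are borrowed.  The passage from smoothing to Strichartz
estimates through the Christ--Kiselev lemma follows~\cite{RS04}.  The use of
the time frequency to get around the roughness of $A$ is Goldberg's idea, and
dyadic localization in the time frequency is used for singular scalar
potentials in~\cite{HS21}.  Frequency-dependent local energy norms, with a
compactness argument at zero energy, appear in~\cite{MMT08}.  The closest
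predecessor of Lemma~\ref{lem:high} is the work of Vodev~\cite{V14}, who
treated $L^\infty$ magnetic potentials at high energy by a Carleman estimate
shifted to $H^{-1}$; see also~\cite{MPS19}.  Resolvent bounds for such
potentials at all energies away from zero are due to Larra\'in-Hubach, Shapiro
and Vodev; see \cite[Theorem~4.1]{LSV26}.  Thus what is new in
Lemma~\ref{lem:high} is only its short proof.  Its starting point,
Lemma~\ref{lem:multiplier}, is the Morawetz multiplier (see~\cite{RT15}) with
an exponential weight, arranged as in~\cite{CV02} and~\cite{Da14}.

Besides~\eqref{eq:free} and the Christ--Kiselev lemma, we quote only textbook
results: the inequalities of Hardy, Sobolev and Littlewood--Paley, a weighted
maximal inequality, and the theorems of Rellich and Weyl.
Section~\ref{sec:smoothing} proves the smoothing bound in one energy band, and
Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

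\section{Quasimode and Smoothing Estimates}\label{sec:smoothing}

Assume \eqref{eq:decay} and \eqref{eq:zero} from now on, and note that
$r^2W\to0$ at infinity.  Implicit constants may depend on $n,\sigma,A,V$, and
on $p$ in Section~\ref{sec:proof}; any further dependence is indicated.
For $k>0$ let $\E_k$ be the Hilbert space completion of $H^1$ in the norm
\begin{equation*}
\|u\|_{\E_k}^2=\int\rho_k\big(|\nabla u|^2+k^2|u|^2\big)\,dx,\qquad
\rho_k=\begin{cases}(1+kr)^{-\sigma},&k\le1,\\
k^{-1}(1+r)^{-\sigma},&k\ge1.\end{cases}
\end{equation*}
For $k\le1$ we have
\begin{equation}\label{eq:Hardy}
\|u/r\|_2\les\|u\|_{\E_k}.
\end{equation}
To see this on $\{r<1/k\}$, apply Hardy's inequality to $u$ times a cutoff at
scale $1/k$.  On the complement, $r^{-2}\les k^2\rho_k$.

\begin{lemma}\label{lem:norm}
Uniformly in $k>0$ and $u,\phi\in H^1$,
\begin{gather}
|\la Lu,\phi\ra|\les\|u\|_{\E_k}\|\phi\|_{\E_k},\label{eq:Lbound}\\
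\big\|a^{1/2}|\nabla|^{1/2}u\big\|_2\les\|u\|_{\E_k}.\label{eq:half}
\end{gather}
If $k\le1\le N$, the contribution of $\{r>N\}$ to the integral~\eqref{eq:form}
is at most a constant times
\begin{equation}\label{eq:tail}
\Big((k+N^{-1})^{\sigma-1}+\sup_{r>N}r^2|W|\Big)\|u\|_{\E_k}\|\phi\|_{\E_k}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta_k=k^2\rho_k+(1+r)^{-2}$.  Then
$\int\theta_k|u|^2\les\|u\|_{\E_k}^2$, by~\eqref{eq:Hardy} if $k\le1$ and
trivially if $k\ge1$.  For $k\ge1$ we have $(\rho_k\theta_k)^{1/2}\ge a$, and
for $k\le1$
\begin{equation*}
(\rho_k\theta_k)^{1/2}\gtrsim\rho_k\,\frac{1+kr}{1+r}
=\Big(\frac{1+r}{1+kr}\Big)^{\sigma-1}a\ \ge\ a .
\end{equation*}
Since also $|W|\les\theta_k$, Cauchy--Schwarz gives \eqref{eq:Lbound}
and~\eqref{eq:tail}.

It suffices to prove~\eqref{eq:half} for $u\in C_c^\infty$, and we use
Hedberg's argument~\cite{He72}, \cite{MS99}.  Let $M$ be the Hardy--Littlewood
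maximal operator.  The mean of $|u(x)-u(x+h)|$ over $|h|<s$ is at most
$\min\big(2Mu(x),\,sM(\nabla u)(x)\big)$.  From
$|\nabla|^{1/2}u(x)=c\int(u(x)-u(x+h))|h|^{-n-1/2}\,dh$ we therefore get
\begin{equation*}
\big||\nabla|^{1/2}u\big|\les\int_0^\infty\min\big(Mu,\,sM(\nabla u)\big)
\frac{ds}{s^{3/2}}\les\big(Mu\cdot M(\nabla u)\big)^{1/2}.
\end{equation*}
Hence $\int a\,||\nabla|^{1/2}u|^2\les
\int\theta_k(Mu)^2+\int\rho_k(M(\nabla u))^2$.  Now apply the inequality
$\int m\,(Mf)^2\les\int|f|^2Mm$, valid for all $m\ge0$~\cite{FS71}.  The weight
$m=(1+r)^{-\alpha}$ satisfies $Mm\les m$ for $0<\alpha<n$, and so do its
dilates, with the same constant.  Thus $M\rho_k\les\rho_k$ and
$M\theta_k\les\theta_k$, and~\eqref{eq:half} follows.
\end{proof}

Call $u$ a \emph{$(k,\eps)$-quasimode} if it belongs to the domain of $H$ and
\begin{equation*}
\|u\|_2=1,\qquad\|(H-k^2)u\|_2\le\eps,\qquad 0<\eps\le k^2 .
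\end{equation*}
We will show that $\|u\|_{\E_k}^2\les\eps$.  A quasimode need not lie in $H^2$,
so we smooth it before integrating by parts.  Given $\mu\ge k^2$, put
$S=(\mu-\Delta)^{-1}$ and
\begin{equation*}
z=(k^2+\mu)Su,\qquad y=-SLu,\qquad h=S(H-k^2)u .
\end{equation*}
Then $z\in H^2$, $y,h\in H^1$, and
\begin{equation}\label{eq:split}
u=z+y+h,\qquad(-\Delta-k^2)z=(k^2+\mu)(y+h).
\end{equation}
For a weight $m>0$ write
\begin{equation*}
[f]_m^2=\int m\big(|\nabla f|^2+\mu|f|^2\big)\,dx .
\end{equation*}
Since $[Sf]_1^2=\la f,Sf\ra\le\|f\|_2^2/\mu$ and $\eps\le\mu$,
\begin{equation}\label{eq:trivial}
[z]_1^2\le4\mu,\qquad[h]_1^2\le\eps,\qquad\mu\|h\|_2\le\eps .
\end{equation}
The next lemma, an energy estimate of Agmon's type, controls $y$.  The one
after it controls $z$.

\begin{lemma}\label{lem:elliptic}
If $m>0$ is locally Lipschitz and $|\nabla m|\le\sqrt\mu\,m$, then
\begin{equation*}
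[y]_m\le4\sup\big\{|\la Lu,\phi\ra|:\ \phi\in H^1,\ [\phi]_{1/m}\le1\big\}.
\end{equation*}
\end{lemma}

\begin{proof}
By monotone convergence we may replace $m$ by $\min(m,N)$, which only decreases
the right side.  Test $(\mu-\Delta)y=-Lu$ against $my\in H^1$.  Since
$|\nabla m||y||\nabla y|\le\frac m2(|\nabla y|^2+\mu|y|^2)$, this gives
$[y]_m^2\le2|\la Lu,my\ra|$.  Finally, $[my]_{1/m}^2\le3[y]_m^2$.
\end{proof}

For $R\ge1$ define
\begin{equation}\label{eq:w}
\rho=(1+r/R)^{-\sigma},\qquad w=\int_0^r\rho(s)\,ds,\qquad
D=\partial_r+\frac{n-1}{2r}.
\end{equation}
The function $w$ is concave, with $r\rho\le w\le r$ and $w\les R$.  Primes will
denote derivatives in $r$.

\begin{lemma}\label{lem:multiplier}
Let $\Phi(r)$ be real and smooth on $[0,\infty)$, and bounded together with its
first three derivatives.  Put $\psi=\Phi'$ and $Q=k^2+\psi^2-\psi'$.  If
$z\in H^2$ and $v=e^\Phi z$, then
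\begin{equation*}
\int\Big(\rho|\nabla v|^2+(wQ)'|v|^2+4w\psi|Dv|^2\Big)
\le2\re\int e^\Phi\big((-\Delta-k^2)z\big)\,w\overline{Dv}.
\end{equation*}
\end{lemma}

\begin{proof}
Hardy's inequality shows that $v\in H^2$, and that $D$ maps $H^1$ to $L^2$.  We
have
\begin{equation*}
e^\Phi(-\Delta-k^2)z=-\Delta v+2\psi Dv-Qv .
\end{equation*}
Multiply by $2w\overline{Dv}$, take real parts and integrate.  The second term
gives $\int4w\psi|Dv|^2$.  The third gives $\int(wQ)'|v|^2$, because
$2\re(v\overline{Dv})=r^{1-n}\partial_r(r^{n-1}|v|^2)$.  It remains to see that
the first gives at least $\int\rho|\nabla v|^2$, and by density we may take
$v\in C_c^\infty$.  Integration by parts yields the Morawetz identity
\begin{multline*}
-2\re\int\Delta v\;w\overline{Dv}
=\int\rho|\nabla v|^2
+2\int\Big(\frac wr-\rho\Big)\big(|\nabla v|^2-|\partial_rv|^2\big)\\
-\frac{n-1}2\int\Delta\Big(\frac wr\Big)|v|^2 .
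\end{multline*}
Here $w/r\ge\rho$ and $\Delta(w/r)=\rho'/r+(n-3)(\rho-w/r)/r^2\le0$.
\end{proof}

There are two energy regimes.  Away from zero, a large parameter in $\Phi$
absorbs the perturbation.

\begin{lemma}\label{lem:high}
For each $k_0\in(0,1]$ there is a constant $C(k_0)$ such that every
$(k,\eps)$-quasimode with $k\ge k_0$ satisfies
$\|u\|_{\E_k}^2\le C(k_0)\,\eps$.
\end{lemma}

\begin{proof}
Let $\tau\ge\max(4,1/k_0)$.  Constants are independent of $k$, and are
independent of $\tau$ unless written $C_\tau$.  Choose
\begin{equation*}
R=\tau^8,\qquad\mu=k^2+9\tau^2,\qquad b=1+w,\qquad
\Phi=\tfrac43\tau b^{3/4},
\end{equation*}
so that $\psi=\tau\rho\,b^{-1/4}$.  We need three elementary facts:
\begin{equation}\label{eq:facts}
(1+r)\rho\le b\le1+r,\qquad a\les\rho/b,\qquad
\mu\,b^{-1/2}\les k^2+\psi^2 .
\end{equation}
The first follows from $r\rho\le w\le r$.  The second holds because
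$b\les(1+r)/(1+r/R)\le\rho/a$.  For the third, note that if $r\le R$ then
$\rho\ge\frac14$ and $\tau^2b^{-1/2}\le16\psi^2$, while if $r\ge R$ then
$b\ge R/4$ and $\tau^2b^{-1/2}\le2\tau^{-2}\le2k^2$.

We first check that $(wQ)'$ is positive.  From
\begin{equation*}
-\frac{\psi'}{\psi}=\frac{\rho}{4b}+\frac{\sigma}{R+r}
\end{equation*}
and~\eqref{eq:facts} we get $\psi'\le0$ and $|\psi''|\les\psi/(1+r)^2$.
Since $w\le b\les R$,
\begin{gather*}
(w\psi^2)'\ge\tfrac12\rho\psi^2-2\sigma w\psi^2/R
 \ge\tfrac12\rho\psi^2-C\tau^{-2}\rho,\\
-(w\psi')'\ge-w|\psi''|\ge-C\psi/b\ge-C\tau^{-1}\rho\,(k^2+\psi^2).
\end{gather*}
Hence $(wQ)'\ge\frac14\rho(k^2+\psi^2)$ for all $k\ge k_0$, once $\tau$ is
large in terms of $k_0$.

Now introduce the weights
\begin{equation*}
m=e^{2\Phi}\rho\,b^{-1/2},\qquad
\tilde m=\frac\mu\tau\,e^{2\Phi}\rho^{-1}b^{5/4}\ \ge\ m .
\end{equation*}
As $e^\Phi\nabla z=\nabla v-\psi v\,x/r$, the last bound in~\eqref{eq:facts}
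gives $[z]_m^2\les\int\rho(|\nabla v|^2+(k^2+\psi^2)|v|^2)$.  By
Lemma~\ref{lem:multiplier} and~\eqref{eq:split}, for some $c>0$,
\begin{equation*}
c\,[z]_m^2+4\int w\psi|Dv|^2\le4\mu\int e^\Phi w\,(|y|+|h|)\,|Dv| .
\end{equation*}
The term containing $h$ is at most
$C_\tau\mu\|h\|_2\|z\|_{H^1}\le C_\tau\eps\sqrt\mu$, by~\eqref{eq:trivial}.
Since $\mu e^{2\Phi}w/\psi\le\tilde m$, the term containing $y$ is at most
$4\int w\psi|Dv|^2+[y]_{\tilde m}^2$.  This bounds $[z]_m$.  Adding $y$ and $h$
to $z$, we obtain
\begin{equation}\label{eq:apriori}
[u]_m^2\les[y]_{\tilde m}^2+C_\tau\eps\sqrt\mu .
\end{equation}

Lemma~\ref{lem:elliptic} applies to $\tilde m$, because
$|\tilde m'|/\tilde m\le2\tau+\frac54+\sigma\le\sqrt\mu$.  Since $\mu\ge1$ and
$|A|+|W|\les a$,
\begin{equation*}
|\la Lu,\phi\ra|\les\int a\big(|\nabla u||\phi|+|u||\nabla\phi|+|u||\phi|\big)
\les[u]_{a^2\tilde m/\mu}\,[\phi]_{1/\tilde m}.
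\end{equation*}
By~\eqref{eq:facts},
$a^2\tilde m/\mu\les\tau^{-1}e^{2\Phi}\rho\,b^{-3/4}\le m/\tau$.  Therefore
\begin{equation*}
[y]_{\tilde m}^2\les\tau^{-1}[u]_m^2 .
\end{equation*}
The weight $m$ is bounded, so $[u]_m<\infty$.  We can thus fix $\tau$,
depending on $k_0$, so large that $[y]_{\tilde m}^2$ is absorbed by the left
side of~\eqref{eq:apriori}.  With constants depending on $k_0$, we now have
$\mu\approx k^2$ and $m\approx a\approx k\rho_k$.  So~\eqref{eq:apriori}
becomes $k\|u\|_{\E_k}^2\le C(k_0)\,k\eps$.
\end{proof}

Near zero we take $\Phi=0$ and use~\eqref{eq:zero} instead.

\begin{lemma}\label{lem:low}
There is $k_0\in(0,1]$ such that every $(k,\eps)$-quasimode with $k\le k_0$
satisfies $\|u\|_{\E_k}^2\les\eps$.
\end{lemma}

\begin{proof}
For $k\le1$ take $R=1/k$, $\mu=4k^2$ and $\Phi=0$.  Then $\rho=\rho_k$,
$w\les1/k$, and $[\,\cdot\,]_\rho$ is equivalent to the norm of $\E_k$.
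Lemma~\ref{lem:multiplier}, together with \eqref{eq:split}, \eqref{eq:Hardy}
and~\eqref{eq:trivial}, gives
\begin{equation*}
[z]_\rho^2\les k\int(|y|+|h|)\,|Dz|
\les[y]_{1/\rho}[z]_\rho+k\|h\|_2\|\nabla z\|_2
\les[y]_{1/\rho}[z]_\rho+\eps .
\end{equation*}
Add $y$ and $h$ to $z$, and apply Lemma~\ref{lem:elliptic} with $m=1/\rho$.
The result is
\begin{equation}\label{eq:lowapriori}
\|u\|_{\E_k}\les\sqrt\eps+
\sup\big\{|\la Lu,\phi\ra|:\ \phi\in H^1,\ \|\phi\|_{\E_k}\le1\big\}.
\end{equation}

Suppose the lemma is false.  Then there are $(k_j,\eps_j)$-quasimodes
$\tilde u_j$ with $k_j\to0$ and $\eps_j/\|\tilde u_j\|_{\E_{k_j}}^2\to0$.  Put
$u_j=\tilde u_j/\|\tilde u_j\|_{\E_{k_j}}$, so that $(H-k_j^2)u_j\to0$ in
$L^2$.  By~\eqref{eq:lowapriori} there are $\phi_j\in H^1$ with
$\|\phi_j\|_{\E_{k_j}}\le1$ and $\liminf|\la Lu_j,\phi_j\ra|>0$.

By~\eqref{eq:Hardy} and Rellich's theorem, we may assume that on every ball
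$u_j$ and $\phi_j$ converge weakly in $H^1$ and strongly in $L^2$.  Since
$\rho_{k_j}\to1$ locally uniformly, the limit $u$ of $u_j$ has
$\nabla u\in L^2$ and $u/r\in L^2$.  It solves $-\Delta u+Lu=0$, so $u=0$
by~\eqref{eq:zero}.  Each term of~\eqref{eq:form} pairs a weakly convergent
factor with a strongly convergent one.  Hence the contribution of $\{r<N\}$ to
$\la Lu_j,\phi_j\ra$ tends to zero for every $N$.  By~\eqref{eq:tail}, the rest
is as small as we like when $N$ and $j$ are large.  Thus
$\la Lu_j,\phi_j\ra\to0$, a contradiction.
\end{proof}

Lemmas~\ref{lem:high} and~\ref{lem:low} give $\|u\|_{\E_k}^2\les\eps$ for all
$k>0$.  Kato's criterion~\cite{K66} turns this into a space-time estimate; we
include the short proof.

\begin{lemma}\label{lem:smoothing}
Let $k>0$ and $J=[k^2/4,16k^2)$.  Uniformly in $k$,
\begin{equation*}
\int_\R\|e^{-itH}\1_J(H)f\|_{\E_k}^2\,dt\les\|f\|_2^2 .
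\end{equation*}
The same holds with $-\Delta$ in place of $H$.
\end{lemma}

\begin{proof}
Divide $J$ into half-open intervals $I_l$ of equal length $\eps\le k^2/4$, with
left endpoints $k_l^2$, and put $u_l(t)=e^{-itH}\1_{I_l}(H)f$.  Each $u_l(t)$
is zero or a multiple of a $(k_l,\eps)$-quasimode, and $\rho_{k_l}\approx\rho_k$.
Therefore $\|u_l(t)\|_{\E_k}^2\les\eps\|\1_{I_l}(H)f\|_2^2$ for every $t$.

Let $\chi$ be a Schwartz function with $\chi(0)=1$ and $\hat\chi$ supported in
$[-1,1]$.  The time frequencies of $\chi(\eps t)u_l(t)$ lie within $\eps$ of
$I_l$, so they have bounded overlap.  By Plancherel's theorem in $L^2_t\E_k$,
\begin{equation*}
\int_\R|\chi(\eps t)|^2\Big\|\sum_lu_l(t)\Big\|_{\E_k}^2dt
\les\sum_l\int_\R|\chi(\eps t)|^2\|u_l(t)\|_{\E_k}^2\,dt\les\|f\|_2^2 .
\end{equation*}
Let $\eps\to0$ and use Fatou's lemma.  The last assertion is the case $A=0$,
$V=0$, in which both hypotheses hold.
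\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Multiplication by $A$ or $W$ is compact from $H^1$ to $L^2$, so $L$ is compact
from $H^1$ to $H^{-1}$.  By Weyl's theorem the spectrum of $H$ in $(-\infty,0]$
is countable, and the range of $P_{ac}(H)$ lies in that of
$\1_{(0,\infty)}(H)$.  By density it suffices to estimate $u=e^{-itH}u_0$ when
$u_0$ is a finite sum
\begin{equation*}
u_0=\sum_{j\in\Z}f_j,\qquad f_j=\1_{[4^j,4^{j+1})}(H)u_0 .
\end{equation*}
Put $u_j=e^{-itH}f_j$, a smooth bounded function of $t$ with values in $H^1$.
Whenever $j$ is fixed we write $k=2^j$.  By Lemma~\ref{lem:smoothing},
\begin{equation}\label{eq:band}
\|u_j\|_{L^2_t\E_k}\les\|f_j\|_2 .
\end{equation}
The Fourier transform $\hat u_j(\lambda)=\int e^{it\lambda}u_j\,dt$ is
supported in $[4^j,4^{j+1}]$.  These intervals overlap only at their endpoints.
Consequently, if $T_j$ are operators acting in $x$ alone and each $T_ju_j$ lies
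in $L^2_tL^2_x$, then the functions $T_ju_j$ are orthogonal in that space.
With $T_j=a^{1/2}|\nabla|^{1/2}$, the smoothing estimate~\eqref{eq:Kato}
follows at once from \eqref{eq:half} and~\eqref{eq:band}.

The case $p=\infty$ of~\eqref{eq:Strichartz} is conservation of mass, so let
$2<p<\infty$.  We split $u_j$ by means of the \emph{free} spectral projection
\begin{equation*}
P_j=\1_{[k^2/4,\,16k^2)}(-\Delta).
\end{equation*}

\begin{lemma}\label{lem:near}
Uniformly in $j$, \ $\|P_ju_j\|_{L^p_tL^q_x}\les\|f_j\|_2$.
\end{lemma}

\begin{lemma}\label{lem:far}
Uniformly in $j$, \ $\|\nabla(I-P_j)u_j\|_{L^2_tL^2_x}\les\|f_j\|_2$.
\end{lemma}

These two lemmas finish the proof.  Write
\begin{equation*}
u=u^\flat+u^\sharp,\qquad u^\flat=\sum_jP_ju_j,\qquad
u^\sharp=\sum_j(I-P_j)u_j .
\end{equation*}
The Littlewood--Paley inequality gives
$\|\sum g_j\|_q\les(\sum\|g_j\|_q^2)^{1/2}$ when $2\le q<\infty$ and each $g_j$
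has Fourier support in $\{2^{j-1}\le|\xi|\le2^{j+2}\}$.  By Minkowski's
inequality in $t$ and Lemma~\ref{lem:near},
\begin{equation*}
\|u^\flat\|_{L^p_tL^q_x}\les
\Big(\sum_j\|P_ju_j\|_{L^p_tL^q_x}^2\Big)^{1/2}\les\|u_0\|_2 .
\end{equation*}
Since $\|P_ju_j(t)\|_2\le\|f_j\|_2$, the case $q=2$ of the same inequality
bounds $u^\flat$ in $L^\infty_tL^2_x$.  Hence
$\|u^\sharp\|_{L^\infty_tL^2_x}\les\|u_0\|_2$.  Lemma~\ref{lem:far} and
orthogonality give $\|\nabla u^\sharp\|_{L^2_tL^2_x}\les\|u_0\|_2$.  By the
Sobolev and H\"older inequalities,
\begin{equation*}
\|u^\sharp\|_{L^p_tL^q_x}\les\|u^\sharp\|_{L^\infty_tL^2_x}^{1-2/p}\,
\|\nabla u^\sharp\|_{L^2_tL^2_x}^{2/p}\les\|u_0\|_2,
\end{equation*}
which proves~\eqref{eq:Strichartz}.

\begin{proof}[Proof of Lemma~\ref{lem:near}]
We use the Christ--Kiselev lemma~\cite{CK01} in the form given in~\cite{SS00}.
Let $K(t,s)$ be a continuous family of bounded operators from a Banach space
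$B_1$ to a Banach space $B_2$.  If $G\mapsto\int_\R K(t,s)G(s)\,ds$ maps
$L^2(\R;B_1)$ to $L^p(\R;B_2)$ with norm $C$, and $2<p<\infty$, then the
operator obtained by integrating only over $s<t$ has norm at most $C_pC$.

By~\eqref{eq:Lbound}, $P_jL$ extends to a bounded operator from $\E_k$ to
$L^2$.  As $P_j$ has bounded frequency support,
$K(t,s)=e^{i(t-s)\Delta}P_jL$ is a continuous family of operators from $\E_k$
to $L^q$.  For $g\in L^2$ and $G\in L^2_s\E_k$ compactly supported in time,
\eqref{eq:Lbound} and the free case of Lemma~\ref{lem:smoothing} give
\begin{align*}
\Big|\Big\la\int_\R e^{-is\Delta}P_jLG(s)\,ds,\ g\Big\ra\Big|
&\les\int_\R\|G(s)\|_{\E_k}\|e^{is\Delta}P_jg\|_{\E_k}\,ds\\
&\les\|G\|_{L^2_s\E_k}\|g\|_2 .
\end{align*}
By duality and~\eqref{eq:free}, the operator with kernel $K$ maps $L^2_s\E_k$
to $L^p_tL^q_x$, with norm bounded independently of $j$.  Now consider
Duhamel's formula
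\begin{equation*}
P_ju_j(t)=e^{it\Delta}P_jf_j-i\int_0^tK(t,s)u_j(s)\,ds .
\end{equation*}
The first term is bounded by~\eqref{eq:free}.  For $t>0$ the second is bounded
by the Christ--Kiselev lemma with $G=\1_{\{s>0\}}u_j$, together
with~\eqref{eq:band}.  Negative times are treated symmetrically.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
Let $\Lambda=(k^2-\Delta)^{1/2}$ and $F=Lu_j$.  Since $\rho_k\le1$, we have
$\|\phi\|_{\E_k}\le\|\Lambda\phi\|_2$.  So \eqref{eq:Lbound}
and~\eqref{eq:band} imply $\|\Lambda^{-1}F\|_{L^2_tL^2_x}\les\|f_j\|_2$.
Taking the Fourier transform in $t$ of the equation for $u_j$ gives
$(\lambda+\Delta)\hat u_j=\hat F$, where $\hat u_j$ and $\hat F$ are supported
in $k^2\le\lambda\le4k^2$.  For these $\lambda$,
\begin{equation*}
\big|\lambda-|\xi|^2\big|\ge\tfrac12(k^2+|\xi|^2)\quad\text{whenever}\quad
|\xi|^2\notin[k^2/4,16k^2).
\end{equation*}
Thus $\lambda+\Delta$ is invertible on the range of $I-P_j$, smoothly in
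$\lambda$ near this interval, and
\begin{equation*}
\Lambda(I-P_j)\hat u_j=\Lambda^2(\lambda+\Delta)^{-1}(I-P_j)\,
\Lambda^{-1}\hat F .
\end{equation*}
The multiplier applied to $\Lambda^{-1}\hat F$ is bounded by $2$ on the support
of $\hat F$.  Plancherel's theorem completes the proof.
\end{proof}

\begin{remark}
The restriction $p>2$, which is also present in~\cite{G08}, enters only through
the Christ--Kiselev lemma.  The decay assumption on $A$ is close to optimal:
for certain magnetic potentials with slower than Coulomb decay, the Strichartz
estimates fail~\cite{FG09}.
\end{remark}

\end{document}
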